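\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{obs}[theorem]{Remark}
\newenvironment{dem}{\noindent{\bf Proof:} }{\hfill$\blacksquare$\medskip}
\numberwithin{equation}{section}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\sL}{\mathsf L}
\newcommand{\sQ}{\mathsf Q}

\title{\bf Master Integrals, Clocks and Finite Quadratic Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that master integrals yield quadratic algebras with few generators, and that an infinite hierarchy obeying Oevel's relations reduces generically to a finite one. It follows that the rational Calogero-Moser and Ruijsenaars-Schneider systems have finitely generated quadratic symmetry algebras for any number of particles. For three or more particles these algebras cannot be made linear.
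\end{abstract}

\section{Introduction}

Caseiro \cite{Ca} proved that master integrals spanning a Lie algebra give a cubic algebra of integrals of motion, which is quadratic under an extra condition. In the applications these quadratic algebras have infinitely many generators. The finite presentations found since then have degrees that grow with the number of particles. Here we obtain finiteness and degree two together.

\begin{itemize}
\item From $n$ master integrals as in \cite{Ca} we get $2n-1$ integrals that close cubically and $3n-1$ that close quadratically, with no extra condition (Theorem \ref{Lie}). This follows from a reduction theorem that admits master integrals of any order, with quadratic brackets among them (Theorem \ref{Red}).
\item An infinite hierarchy of functions obeying Oevel's relations satisfies a linear recurrence on a dense open set. There its integrals form a finitely generated quadratic algebra (Theorem \ref{Rec} and Corollary \ref{Fin}). No recursion operator is assumed.
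\item The $N$-body rational Calogero-Moser and Ruijsenaars-Schneider systems have explicit quadratic symmetry algebras of maximal rank with at most $3N+1$ generators (Theorem \ref{Lax}). The known finite presentations have degrees $2N-1$ \cite{CLP,DGL} and $3N$ \cite{Dr}. For $N\geq3$ no change of generators lowers the degree to one (Theorem \ref{NoLin}).
\end{itemize}

We also treat the quantum Calogero-Moser system and the goldfish model.

\section{Background}

Throughout, $(M,\{.,.\})$ is a finite-dimensional Poisson manifold and $X$ is a Poisson vector field, that is, a derivation of the bracket. The Hamiltonian field of $H$ is $X_H=\{.,H\}$.

A function $u$ is a {\em master integral of order at most $k$} if $X^{k+1}u=0$. For $u,v$ of order at most one,
\[
L(u,v)=X(u)\,v-X(v)\,u
\]
is an integral. The {\em rank} of a family of functions at a point is the dimension of the span of their differentials. The field $X$ is {\em maximally superintegrable} if it has integrals of rank $\dim M-1$ on a dense set.

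For spaces of functions $U,V$, let $UV$ be the span of the products $uv$. Given a family, let $W$ be the span of its members and of $1$. The family {\em closes with degree $d$} if $\{W,W\}\subset W^d$. It {\em closes quadratically over $\R[F]$} if $\{W,W\}\subset\R[F]\,W^2$. When $F$ is a multiple of the Hamiltonian, this is the usual convention that structure constants may depend on the energy. Unless we say otherwise, they are numbers.

Our starting point is the following result.

\begin{theorem}[{\cite[Theorem 5 and Corollary 6]{Ca}}]\label{Cas}
Let $G_i$, $i\in J$, be master integrals of order one such that the $G_i$ and $F_i=X(G_i)$ form a basis of a Lie algebra $\mathfrak g$. Let $\beta_{ij}$ be the component of $\{G_i,G_j\}$ in the span of the $F_k$. Then the $F_i$ and $L(G_i,G_j)$ close cubically. They close quadratically if
\begin{equation}\label{extra}
\beta_{ij}=\beta_iF_j-\beta_jF_i
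\end{equation}
for some constants $\beta_i$, possibly zero.
\end{theorem}

Under this hypothesis $2\{F_i,F_j\}=X^2\{G_i,G_j\}=0$. Hence $X\{G_i,F_j\}=0$, and $\{G_i,F_j\}$ lies in the span of the $F_k$.

The infinite families that occur in practice have the following form.

\begin{defi}
Let $a,b\in\R[x]$. An {\em Oevel hierarchy of type $(a,b)$} is a pair of linear maps $I,G:\R[x]\to C^\infty(M)$ such that
\begin{equation}\label{hier}
\begin{aligned}
\{I(f),I(g)\}&=0,\\
\{G(f),I(g)\}&=I\big(f(bg'+ag)\big),\\
\{G(f),G(g)\}&=G\big(b(fg'-f'g)\big).
\end{aligned}
\end{equation}
We write $I_j=I(x^j)$ and $G_j=G(x^j)$.
\end{defi}

Up to the sign of $a$, these are the relations of the generalized Oevel theorem \cite[Theorem 8]{Ca}, written for functions, with $x$ in place of the recursion operator. Oevel's original relations \cite{Oe} correspond to $b=x$ and constant $a$.

The integrals $L(G_i,G_j)$ go back to Wojciechowski \cite{Wo} for the Calogero-Moser system and to Ayadi and Feh\'er \cite{AF} for the Ruijsenaars-Schneider system. Quadratic closure with unbounded indices was proved in \cite{Ku,CFS}. If the higher traces of the Lax matrix are eliminated in favour of the first $N$, the degree rises. For $N>2$ it becomes $2N-1$ in the Calogero-Moser case \cite{CLP,DGL}. It becomes $3N$ in the Ruijsenaars-Schneider case \cite{Dr}.

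We borrow several known ideas. The projection in Theorem \ref{Red} is Dixmier's map \cite{Di}, and the bracket it produces is of Dirac's type. For the Witt algebra alone, the pointwise recurrence in Theorem \ref{Rec} is due to Petukhov and Sierra \cite{PS}. In the case of traces, the brackets of $\sigma$ and $\tau$ in Theorem \ref{Quad} are versions of the formulas for vector fields tangent to the discriminant \cite{Ar,BL}. The same two polynomials give spectral coordinates for the Calogero-Moser system \cite{FM}.

\section{The superintegrability and the quadratic algebra}

We first keep all the integrals $L(u,v)$ and weaken the hypothesis of Theorem \ref{Cas}.

\begin{prop}\label{All}
Let $U\ni1$ be a space of integrals in involution. Let $\mathcal M$ be a space of functions such that, for some $e\geq1$ and $d\geq2$,
\[
X(\mathcal M)\subset U^e,\qquad \{\mathcal M,U\}\subset U^d,\qquad
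\{\mathcal M,\mathcal M\}\subset U^{d-1}\mathcal M+U^d .
\]
Let $\mathcal K$ be the span of the $L(u,v)$ with $u,v\in\mathcal M$. Then $U^{d+e-1}+\mathcal K$ closes quadratically. If moreover $\{\mathcal M,\mathcal M\}\subset U^{d-1}\mathcal M$, then $U+\mathcal K$ closes with degree $d+e$.
\end{prop}

\begin{dem}
Put $r=d+e-1$ and take $\xi\in\mathcal K\subset U^e\mathcal M$. The Leibniz rule gives
\[
\{\xi,U^k\}\subset U^{k+r},\qquad \{\xi,\mathcal M\}\subset U^r\mathcal M+U^{r+1}.
\]
As $\xi$ is an integral, $\{\xi,.\}$ commutes with $X$, so
\[
\{\xi,L(u,v)\}=L(\{\xi,u\},v)+L(u,\{\xi,v\}).
\]
The form $L$ is bilinear over the integrals, and $L(1,v)=-X(v)$. Thus $\{\mathcal K,\mathcal K\}\subset U^r\mathcal K+U^{r+e+1}$. Since $e+1\leq r$, the first claim follows. Under the stronger hypothesis the last summand is absent, which gives the second.
\end{dem}

Take $e=1$ and $d=2$. Then in Theorem \ref{Cas} the functions $F_i$, $F_iF_j$ and $L(G_i,G_j)$ always close quadratically, whether $J$ is finite or not.

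To reduce the number of generators we single out one master integral. Consider finite-dimensional spaces of functions
\[
0=V_{-1}\subset V_0\subset\dots\subset V_\nu=V,\qquad 1\in V_0,
\]
such that
\begin{equation}\label{filt}
X(V_k)\subset V_{k-1},\qquad
\{V_k,V_l\}\subset\sum_{\substack{i+j=k+l\\ 0\leq i,j\leq\nu}}V_iV_j .
\end{equation}

\begin{defi}
A function $G\in V_1$ is a {\em clock} if $F=X(G)$ is non-zero on a dense set and, for all $k$ and some constant $\mu$,
\[
\{G,V_k\}\subset V_k,\qquad \{F,V_k\}\subset V_{k-1},\qquad \{G,F\}=\mu F .
\]
\end{defi}

If $X=X_H$ and $F=\mu H$, the last two conditions hold automatically. In that case $G$ generates a conformal symmetry, as in Oevel's theorem.

\begin{theorem}\label{Red}
Assume \eqref{filt} and let $G$ be a clock. For $v\in V_k$ put
\[
T_kv=\sum_{j=0}^k\frac{(-1)^j}{j!}\,G^jF^{k-j}X^jv,\qquad W=\sum_{k=0}^{\nu}T_k(V_k).
\]
\begin{enumerate}
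\item[(i)] $W$ consists of integrals and closes quadratically.
\item[(ii)] Where $F\neq0$, the rank of $W$ is one less than the rank of $V$. Every integral that is polynomial in $V$ is polynomial in $W$ and $F^{-1}$.
\item[(iii)] Some $\dim V-2$ elements of $W$ generate the same algebra as $W$ and close quadratically over $\R[F]$.
\end{enumerate}
\end{theorem}

\begin{dem}
We work on the set $F\neq0$; the identities in (i) extend to $M$ by continuity. The functions killed by some power of $X$ form a Poisson algebra $\mathcal N$. It contains $t=G/F$, and $Xt=1$. For $u\in\mathcal N$ let
\[
\bar u=\sum_{j\geq0}\frac{(-t)^j}{j!}X^ju .
\]
By the Leibniz rule, $u\mapsto\bar u$ is multiplicative. It fixes the integrals, sends $t$ to $0$ and satisfies $X\bar u=0$. Also $T_kv=F^k\bar v$, so $W$ consists of integrals.

Since $\bar u\equiv u-tXu$ modulo $t^2\mathcal N$, we have
\[
\{\bar u,\bar v\}\equiv\{u,v\}-Xu\,\{t,v\}+Xv\,\{t,u\}\pmod{t\mathcal N}.
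\]
The left side is an integral, and $\{t,v\}=F^{-1}(\{G,v\}-t\{F,v\})$. Applying the projection gives
\begin{equation}\label{dirac}
\{\bar u,\bar v\}=\overline{\{u,v\}}
-F^{-1}\Big(\overline{Xu}\;\overline{\{G,v\}}-\overline{Xv}\;\overline{\{G,u\}}\Big).
\end{equation}
Taking $u=F$ we find $\{F,\bar v\}=\overline{\delta v}$, where $\delta=\{F,.\}+\mu X$ maps $V_k$ into $V_{k-1}$. So for $u\in V_k$ and $v\in V_l$, with $T_{-1}=0$,
\begin{equation}\label{TT}
\begin{aligned}
\{T_ku,T_lv\}={}&F^{k+l}\,\overline{\{u,v\}}
-T_{k-1}(Xu)\,T_l\{G,v\}+T_{l-1}(Xv)\,T_k\{G,u\}\\
&+k\,T_ku\;T_{l-1}(\delta v)-l\,T_lv\;T_{k-1}(\delta u).
\end{aligned}
\end{equation}
By \eqref{filt} the first term is a sum of products $T_iu'\,T_jv'$. The other terms are visibly in $W^2$. This proves (i).

The binomial theorem gives $v=\sum_j t^j\,\overline{X^jv}/j!$. So the elements of $V$ are functions of $W$ and $G$. The differential $dG$ is independent of those of $W$, because $XG\neq0$. An integral that is polynomial in $V$ equals its projection, which is the same polynomial in the $\bar v$. This proves (ii).

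For (iii), choose a basis of $V$ that is adapted to the filtration and contains $1$ and $G$. For a basis element $v\in V_k\setminus V_{k-1}$ put $y_v=T_kv$. Then $y_1=1$, $y_G=0$, and $T_lv=F^{l-k}y_v$ for $l\geq k$. Thus $W$ lies in the $\R[F]$-span of $1$ and the other $\dim V-2$ functions $y_v$. The function $F\in V_0$ lies in their real span.
\end{dem}

The last argument works equally well with a spanning set in place of a basis. Note also that $\delta=0$ when $X=X_H$ and $F=\mu H$.

\begin{obs}\rm
Master integrals of higher order arise as follows. Let a finite-dimensional Lie algebra $\mathfrak g$ of functions contain $H$ and $G$, with $\{G,H\}=\mu H$, $\mu\neq0$, and $H\neq0$ on a dense set. Then $X_H$ shifts the generalized eigenspaces of $\{G,.\}$, so it is nilpotent on $\R1+\mathfrak g$. The kernels $V_k$ of $X_H^{k+1}$ satisfy \eqref{filt}, and $G$ is a clock.
\end{obs}

Under the hypothesis of Theorem \ref{Cas} a clock need not be given, because one always exists.

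\begin{theorem}\label{Lie}
In Theorem \ref{Cas} let $J=\{1,\dots,n\}$. After a linear change of the $G_i$, the following hold for $K_j=F_1G_j-F_jG_1$.
\begin{enumerate}
\item[(i)] The $2n-1$ integrals $F_1,\dots,F_n,K_2,\dots,K_n$ close cubically, and quadratically if \eqref{extra} holds.
\item[(ii)] With $F_1F_1,\dots,F_1F_n$ adjoined, they always close quadratically.
\item[(iii)] The $2n-1$ integrals are independent wherever $F_1\neq0$ and the $2n$ functions $F_i,G_i$ are independent.
\end{enumerate}
\end{theorem}

\begin{dem}
We may compute on $\mathfrak g^*$, where $X$ is a linear Poisson field, and pull the identities back to $M$. For $\xi\in\R^n$ put $G_\xi=\sum\xi_iG_i$ and $F_\xi=X(G_\xi)$. Then $\{G_\xi,F_\xi\}=F_{q(\xi)}$ for a homogeneous quadratic map $q:\R^n\to\R^n$.

By a theorem of Kaplan and Yorke \cite{KY}, $q(\xi)=\mu\xi$ for some $\xi\neq0$. Here is the reason. We may suppose that $n\geq2$ and that $q$ has no zero on the unit sphere. Then $q/|q|$ is an even map of the sphere, so it has even degree. It is therefore not homotopic to the antipodal map, and so it has a fixed point.

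Change the basis so that $G_1=G_\xi$. The spaces $V_0=\spn(1,F_i)$ and $V_1=V_0+\spn(G_i)$ satisfy \eqref{filt}, and $G_1$ is a clock. We have $T_1G_j=K_j$, and $T_1f=F_1f$ for $f\in V_0$. So (ii) is Theorem \ref{Red}(i), and (iii) follows as in Theorem \ref{Red}(ii).

By \eqref{TT}, the brackets $\{K_i,F_j\}$ are quadratic in the $F_k$. The bracket $\{K_i,K_j\}$ is a combination of the products $F_kK_l$, plus
\[
F_1\,(F_1\beta_{ij}+F_i\beta_{j1}+F_j\beta_{1i}).
\]
This term is cubic. It vanishes under \eqref{extra}, a condition preserved by the change of basis.
\end{dem}

\begin{obs}\rm
For any order there is also an existence statement that needs no clock. Let $X$ be a nilpotent derivation of a finite-dimensional Lie algebra $\mathfrak g$. Its kernel $\mathcal B$ in $S(\mathfrak g)$ is a finitely generated graded algebra \cite{We}. Some Veronese subalgebra of $\mathcal B[t]$ is generated in degree one \cite[Ch.~III, \S1.3]{Bo}. So for some $D$ we have $\mathcal B_{\leq kD}=(\mathcal B_{\leq D})^k$ for all $k$. Then $\mathcal B_{\leq D}$ generates $\mathcal B$ and closes quadratically. This soft argument gives no useful control on the number of generators.
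\end{obs}

We turn to infinite hierarchies. The maps $I$ and $G$ are extended pointwise to polynomials whose coefficients are functions.

\begin{theorem}\label{Rec}
Consider an Oevel hierarchy with $b\neq0$. There is a dense open set $M_0\subset M$ on each component of which there is a polynomial
\[
\sigma(x)=x^n+s_1x^{n-1}+\dots+s_n,\qquad n\leq2\dim M+\deg b,
\]
with the following properties. At each point, $\sigma$ generates the ideal of all $p$ such that $G(pg)=I(pg)=0$ for every $g$. Locally the $s_k$ are smooth rational functions of finitely many $I_j,G_j$. Finally,
\begin{equation}\label{Gsigma}
\{s_k,\sigma\}=\{I(f),\sigma\}=0,\qquad \{G(f),\sigma\}=-(bf\sigma'\bmod\sigma).
\end{equation}
\end{theorem}

\begin{dem}
Fix $m\in M$. Ask that the Hamiltonian fields of $G(f)$ and $G(xf)$ vanish at $m$. This imposes at most $2\dim M$ linear conditions, so it holds for some $f\neq0$ of degree at most $2\dim M$. By \eqref{hier},
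\begin{align*}
\{G(f),G(xg)\}-\{G(xf),G(g)\}&=2\,G(bfg),\\
\{G(f),I(xg)\}-\{G(xf),I(g)\}&=I(bfg).
\end{align*}
Hence the ideal at $m$ contains $bf\neq0$.

Its codimension $n(m)$ is the rank of the matrix whose $i$-th column is $(G_{i+j},I_{i+j})_{j\geq0}$. So $n$ is bounded and lower semicontinuous, and it is locally constant on a dense open set $M_0$. There the first $n$ columns are independent, and Cramer's rule gives the $s_k$.

Let $\xi$ be a vector field, and define $\xi G$ and $\xi I$ by differentiating the $G_j$ and $I_j$. From $G(\sigma g)=0$ we get $G(\xi(\sigma)g)=-(\xi G)(\sigma g)$, and likewise for $I$. Also $\deg\xi(\sigma)<n$. Therefore $\xi(\sigma)=-(p\bmod\sigma)$ whenever
\[
(\xi G)(\sigma g)=G(pg),\qquad(\xi I)(\sigma g)=I(pg)\qquad\text{for all }g.
\]
By \eqref{hier}, this holds with $p=bf\sigma'$ for $\xi=\{G(f),.\}$, and with $p=0$ for $\xi=\{I(f),.\}$.

Now take $\xi=\{s_k,.\}$. By the two cases just proved, $\xi I=0$, and $(\xi G)(f)$ is a coefficient of $bf\sigma'\bmod\sigma$. The latter vanishes for $f=\sigma g$, so again $p=0$.
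\end{dem}

The hypothesis $b\neq0$ is needed, since for $b=0$ one may add arbitrary constants to the $G_j$.

Put $s_0=1$ and introduce the formal series
\[
\mathcal G(z)=\sum_{j\geq0}G_jz^{-j-1},\qquad \mathcal I(z)=\sum_{j\geq0}I_jz^{-j-1}.
\]
The recurrence says that $\tau=\sigma\mathcal G$ and $\rho=\sigma\mathcal I$ are polynomials:
\[
\tau(z)=\sum_{k=1}^n\tau_kz^{n-k},\qquad \tau_k=\sum_{i<k}s_iG_{k-1-i},
\]
and similarly for $\rho$. For two polynomials $p,q$ we use the Bezoutian
\[
B[p,q]=\frac{p(z)q(w)-p(w)q(z)}{z-w},
\]
a symmetric polynomial in $z$ and $w$.

\begin{theorem}\label{Quad}
Suppose that $b\neq0$, $\deg b\leq1$ and $a$ is constant. Then the coefficients of $\sigma$ and $\rho$ are in involution, and
\begin{align}
\{\tau(z),\sigma(w)\}&=B[b\sigma',\sigma],\label{ts}\\
\{\tau(z),\rho(w)\}&=\p_wB[b\rho,\sigma]+b(z)B[\sigma',\rho]-aB[\rho,\sigma],\label{tr}\\
\{\tau(z),\tau(w)\}&=(\p_w-\p_z)B[b\tau,\sigma]+(b(z)-b(w))B[\sigma',\tau].\label{tt}
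\end{align}
In particular the coefficients of $\sigma,\rho,\tau$ close quadratically.
\end{theorem}

\begin{dem}
The involutivity follows from \eqref{hier} and \eqref{Gsigma}. We have $\tau(z)=G(k_z)$ with $k_z(x)=(\sigma(z)-\sigma(x))/(z-x)$. By \eqref{Gsigma}, $\{\tau(z),\sigma(w)\}$ is the remainder of $-p(w)k_z(w)$ modulo $\sigma(w)$, where $p=b\sigma'$. Now
\[
B[p,\sigma]=\frac{p(z)-p(w)}{z-w}\,\sigma(w)-p(w)k_z(w),
\]
and this has degree less than $n$ in $w$ because $\deg p\leq n$. This proves \eqref{ts}.

Let $f_z=1/(z-x)$, expanded in $z^{-1}$, so that $\mathcal G(z)=G(f_z)$ and $\mathcal I(z)=I(f_z)$. For a polynomial $c$ of degree at most one,
\[
c(x)f_zf_w=\frac{c(w)f_w-c(z)f_z}{z-w},\qquad\text{so}\qquad
I(cf_zf_w)=-\frac{B[c\rho,\sigma]}{\sigma(z)\sigma(w)} .
\]
The same holds with $G,\tau$ in place of $I,\rho$. Since $\p_xf_w=-\p_wf_w$, the relations \eqref{hier} become
\begin{align*}
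\{\mathcal G(z),\mathcal I(w)\}&=\p_w\frac{B[b\rho,\sigma]}{\sigma(z)\sigma(w)}-a\frac{B[\rho,\sigma]}{\sigma(z)\sigma(w)},\\
\{\mathcal G(z),\mathcal G(w)\}&=(\p_w-\p_z)\frac{B[b\tau,\sigma]}{\sigma(z)\sigma(w)} .
\end{align*}
The Leibniz rule and \eqref{ts} give
\begin{align*}
\{\tau(z),\rho(w)\}&=\sigma(z)\sigma(w)\{\mathcal G(z),\mathcal I(w)\}+B[b\sigma',\sigma]\,\mathcal I(w),\\
\{\tau(z),\tau(w)\}&=\sigma(z)\sigma(w)\{\mathcal G(z),\mathcal G(w)\}+B[b\sigma',\sigma]\,(\mathcal G(w)-\mathcal G(z)).
\end{align*}
Expanding the Bezoutians shows that, for any polynomial $p$,
\[
p(w)B[b\sigma',\sigma]-\sigma'(w)B[bp,\sigma]=\sigma(w)\,b(z)\,B[\sigma',p].
\]
With $p=\rho$ this removes the denominators in the first bracket and gives \eqref{tr}. With $p=\tau$, used also with $z$ and $w$ exchanged, it gives \eqref{tt}.
\end{dem}

\begin{corol}\label{Fin}
Consider an Oevel hierarchy with $b\neq0$, on a component of $M_0$ with $n\geq1$.
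\begin{enumerate}
\item[(i)] Let $X=X_H$, where $H=I(h)$ for any polynomial $h$. The algebra of integrals generated by the $s_k$, all the $I_j$ and all the $L(G_i,G_j)$ has a finite generating set that closes quadratically.
\item[(ii)] Let $b=x$, let $a$ be a non-zero constant, and let $H=I_0$ be non-zero on a dense set. Then the $3n-1$ integrals
\[
s_k,\ \rho_k\quad(1\leq k\leq n),\qquad \rho_1\tau_k-\tau_1\rho_k\quad(2\leq k\leq n)
\]
close quadratically over $\R[H]$. Together with $H^{-1}$ they generate the algebra in (i) with $H$ inverted.
\end{enumerate}
In both cases, these integrals have rank $\dim M-1$ wherever the hierarchy has rank $\dim M$ and $X\neq0$, provided that $H\neq0$ in case (ii).
\end{corol}

\begin{dem}
For (i), let $U$ be spanned by $1$, the $s_k$ and the $I_j$ with $j<n$. Let $\mathcal M$ be spanned by the $G_j$ with $j<n$. Division by $\sigma$ shows that $I(f)\in\R[U]$ and $G(f)\in\R[s]\mathcal M$ for every $f$. By \eqref{hier} and \eqref{Gsigma}, Proposition \ref{All} applies for large $d$ and $e$. Since $L$ is bilinear over $\R[s]$, the resulting finite family generates the whole algebra.

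For (ii), take $V_0=\spn(1,s_k,\rho_k)$ and $V_1=V_0+\spn(\tau_k)$. We have $X\tau_k=a\rho_k$, so \eqref{filt} holds by Theorem \ref{Quad}. The function $G_0=\tau_1$ satisfies $X(G_0)=aH$ and
\[
\{G_0,s_k\}=ks_k,\quad\{G_0,\rho_k\}=(k-1+a)\rho_k,\quad\{G_0,\tau_k\}=(k-1)\tau_k .
\]
So it is a clock, and Theorem \ref{Red} applies.

At a point as in the last assertion, some $X(G_j)$ is non-zero. Every $G_i$ is then a function of $G_j$ and of the integrals, which gives the rank.
\end{dem}

Part (ii) also covers the Hamiltonians $I_m$ with $a+m\neq0$. Indeed, replacing $I(f)$ by $I(x^mf)$ changes $a$ into $a+m$.

When the hierarchy consists of traces, the result is global and $\rho$ is not needed. Fix $N\geq2$ and $\epsilon\in\{0,1\}$. Let $\sL,\sQ$ be $N\times N$ matrix functions on $M$ such that
\[
I_j=\tr\sL^j,\qquad G_j=\tr\sQ\sL^j
\]
form an Oevel hierarchy of type $(0,x^\epsilon)$. Assume that $I_1,\dots,I_N,G_0,\dots,G_{N-1}$ are independent on a dense set.

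Then $\sL$ has simple spectrum on a dense open set. There the series $\mathcal I$ has denominator $\det(z-\sL)$ in lowest terms. By the Cayley-Hamilton theorem,
\[
\sigma(z)=\det(z-\sL),\qquad \tau(z)=\tr\big(\sQ\operatorname{adj}(z-\sL)\big).
\]
By continuity, \eqref{Gsigma}, \eqref{ts} and \eqref{tt} hold on all of $M$. Write the last two as
\[
\{\tau_k,s_l\}=P_{kl}(s),\qquad\{\tau_k,\tau_l\}=R_{kl}(s,\tau).
\]
Here $P_{kl}$ has degree at most two, and $R_{kl}$ is linear in $\tau$ and of degree at most one in $s$. Finally put
\[
F=I_{2-\epsilon},\qquad H=\frac{F}{2-\epsilon},\qquad G=G_{1-\epsilon},\qquad K_k=F\tau_k+k\,G\,s_k .
\]

\begin{theorem}\label{Lax}
The $s_k$ and $K_k$ are integrals of $X=X_H$, and
\begin{equation}\label{main}
\begin{aligned}
\{s_k,s_l\}&=0,\\
\{K_k,s_l\}&=F\,P_{kl}(s)+kl\,s_ks_l,\\
\{K_k,K_l\}&=F\,R_{kl}(s,K)+k(l+\epsilon-2)\,s_kK_l-l(k+\epsilon-2)\,s_lK_k .
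\end{aligned}
\end{equation}
Let $\mathcal A$ be the algebra they generate. Let $\mathcal W$ be the algebra generated by all the $I_j$ and $L(G_i,G_j)$.
\begin{enumerate}
\item[(i)] $\mathcal A$ is a polynomial ring in the $2N-1$ functions $s_1,\dots,s_N$ and $K_k$, $k\neq2-\epsilon$. These are independent on a dense set.
\item[(ii)] The functions $F$, $s_k$, $Fs_k$, $K_k$, at most $3N+1$ in number, generate $\mathcal A$ and close quadratically.
\item[(iii)] $\mathcal A\subset\mathcal W\subset\mathcal A[F^{-1}]$. The algebra $\mathcal W$ has $N(N+1)/2$ generators that close cubically, and $N(N+1)$ that close quadratically.
\end{enumerate}
\end{theorem}

\begin{dem}
By \eqref{hier}, $X(G_j)=I_{j+1}$. So $X(G)=F$, and Newton's identities give $X\tau_k=-ks_k$. By \eqref{hier} and \eqref{Gsigma},
\[
\{G,s_k\}=ks_k,\qquad \{G,\tau_k\}=(k+\epsilon-2)\tau_k .
\]
Hence $V_0=\spn(1,F,s_k)$ and $V_1=V_0+\spn(G,\tau_k)$ satisfy \eqref{filt}, and $G$ is a clock with $\delta=0$. Since $K_k=T_1\tau_k$, formula \eqref{TT} gives \eqref{main}.

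If $\epsilon=1$, then $F=-s_1$ and $K_1=0$. If $\epsilon=0$, then $F=s_1^2-2s_2$ and $K_2=s_1K_1$. So the $2N-1$ listed functions generate $\mathcal A$. They are independent by Theorem \ref{Red}(ii). This proves (i). Part (ii) is read off from \eqref{main}, because $F$ is central.

For (iii), note that $K_k=L(G,\tau_k)$ and that $G_j\in\R[s]\spn(\tau_k)$ for all $j$. Thus $\mathcal W$ is generated by the $s_k$ and the $L(\tau_k,\tau_l)$, and it contains $\mathcal A$. The other inclusion follows from Theorem \ref{Red}(ii). Now apply Proposition \ref{All} with $U=\spn(1,s_k)$, $\mathcal M=\spn(\tau_k)$, $e=1$ and $d=2$.
\end{dem}

The degree cannot be lowered further.

\begin{theorem}\label{NoLin}
Let $N\geq3$. No finite family that generates $\mathcal A[F^{-1}]$ over $\R[F^{\pm1}]$ closes linearly, even with coefficients in $\R[F^{\pm1}]$. In particular, the least degree of $\mathcal A$ and of $\mathcal W$, over all finite generating sets, is exactly two.
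\end{theorem}

\begin{dem}
Suppose that such a family exists. Complexify and set $F=1$. We obtain the Poisson algebra of regular functions on a hypersurface $Z\subset\C^{2N-1}$, and it is generated by a finite-dimensional Lie algebra $\mathfrak h$.

The generators embed $Z$ as a closed subvariety of $\mathfrak h^*$. The Hamiltonian field of any $u\in\mathfrak h$ is then the restriction of a linear field. So its integral curves in $Z$ are defined for all complex times.

Let $\lambda_i$ be the roots of $\sigma$ and $\Delta$ its discriminant. Where $\Delta\neq0$, formula \eqref{Gsigma} gives $\{G_j,\lambda_i\}=\lambda_i^{j+\epsilon}$. Hence
\[
\{G_j,\Delta\}=2\Delta\sum_{i<l}\frac{\lambda_i^{j+\epsilon}-\lambda_l^{j+\epsilon}}{\lambda_i-\lambda_l}\ \in\ \Delta\,\R[s].
\]
It follows that $\{K_k,\Delta\}\in\Delta\,\R[s]$. By the Leibniz rule, $\{u,\Delta\}$ is a multiple of $\Delta$ on $Z$. So $\Delta$ never vanishes along an integral curve that starts where $\Delta\neq0$.

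Along such a curve the $\lambda_i$ are distinct entire functions of time. The ratio
\[
\kappa=\frac{\lambda_1-\lambda_2}{\lambda_1-\lambda_3}
\]
is entire and omits $0$ and $1$. By Picard's theorem it is constant. Thus the local function $\kappa$ commutes with $\mathfrak h$, and therefore with every $K_k$.

As $\kappa$ is homogeneous of degree zero, $\{G,\kappa\}=0$. On $Z$ we then have $\{\tau_k,\kappa\}=\{K_k,\kappa\}=0$ for all $k$. This means that
\[
\sum_i\lambda_i^{j+\epsilon}\,\frac{\p\kappa}{\p\lambda_i}=0,\qquad 0\leq j<N.
\]
Choose a point of $Z$ with distinct non-zero roots. The Vandermonde determinant forces $\p\kappa/\p\lambda_2=0$ there, which is false.
\end{dem}

This theorem concerns the generators of these particular algebras. It does not exclude Lie algebras made of other integrals, such as algebraic functions of ours.

\section{Examples}

All brackets below are canonical, with $\{q_j,p_k\}=\delta_{jk}$. In \cite{Ca} the Calogero-Moser and goldfish integrals are closed under auxiliary Poisson structures instead.

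\begin{ex}[The Rational Calogero-Moser System]\rm
Let $\sQ=\operatorname{diag}(q_j)$ and
\[
\sL_{jk}=p_j\delta_{jk}+(1-\delta_{jk})\frac{ig}{q_j-q_k},\qquad
H=\frac12\sum_jp_j^2+\sum_{j<k}\frac{g^2}{(q_j-q_k)^2}.
\]
The traces form a hierarchy of type $(0,1)$, and the independence assumption holds \cite{Wo,BFMOP,DGL}. So Theorems \ref{Lax} and \ref{NoLin} apply with $\epsilon=0$.

The algebra $\mathcal A$ is the classical counterpart of the algebra in \cite{CLP}. It is quadratic over $\R[H]$ in the $2N$ functions $s_k,K_k$. The algebra $\mathcal W$ is that of \cite{DGL}. With the same number of generators as there, its degree drops from $2N-1$ to three. With twice as many, it drops to two.

In the centre-of-mass frame the number of generators can be made minimal. The phase space is now $s_1=\tau_1=0$, where $\{\tau_1,s_1\}=-N$. The brackets
\[
\{\tau_1,\sigma\}=-\sigma',\qquad\{\tau_1,\tau\}=-\tau',\qquad\{\tau,s_1\}=-\sigma'
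\]
are linear, so the Dirac bracket still satisfies \eqref{filt}. The flows of $G$ and $H$ preserve the constraints, on which $G=\tau_2$ and $F=-2s_2$.

By Theorem \ref{Red}, the $2N-3$ integrals $s_2,\dots,s_N,K_3,\dots,K_N$ close quadratically over $\R[H]$. They are independent on a dense set, since translations of the $q_j$ and of the $p_j$ preserve the rank of the hierarchy.
\end{ex}

\begin{ex}[The Quantum Calogero-Moser System]\rm
Let $\Pi_{jk}$ exchange $q_j$ and $q_k$. The Dunkl operators
\[
D_j=\p_j+g\sum_{k\neq j}\frac{1-\Pi_{jk}}{q_j-q_k}
\]
commute. On symmetric functions put $\hat I_k=\sum_jD_j^k$ and $\hat G_k=-\sum_jq_jD_j^k$. The operator $-\hat I_2/2$ is conjugate to the quantum Hamiltonian. Kuznetsov \cite[Theorem 4.3]{Ku} proved that these operators satisfy \eqref{hier} of type $(0,1)$, with commutators as brackets.

Define $\hat s_k$ by $\prod_j(z-D_j)=\sum_k\hat s_kz^{N-k}$. For $p\in\R[s]$ and $j<N$ define
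\[
\hat p=p(\hat s),\qquad \widehat{G_jp}=\hat G_j\,\hat p .
\]

{\em The operators $\hat s_k$, $\hat F$, $\hat K_k$ satisfy \eqref{main} with commutators, when each $\hat K$ is written to the left. The ordered monomials in the $\hat K_k$ $(k\neq2)$ and the $\hat s_l$ form a basis of the algebra they generate.}

\medskip
\begin{dem}
Each $D_j$ is a root of $\prod_l(z-D_l)$, so $\sum_k\hat G_{m+N-k}\hat s_k=0$ for all $m\geq0$. Hence the quantization map sends $G_m$ to $\hat G_m$ for every $m$. It sends $I_m$ to $\hat I_m$ by Newton's identities.

The $\hat I_m$ commute and generate $\R[\hat s]$, so $[\hat G_j,\hat p]=\widehat{\{G_j,p\}}$. For $p,r\in\R[s]$ we have
\[
[\hat G_j\hat p,\hat G_k\hat r]=[\hat G_j,\hat G_k]\hat p\hat r+\hat G_k[\hat G_j,\hat r]\hat p-\hat G_j[\hat G_k,\hat p]\hat r ,
\]
which is the quantization of $\{G_jp,G_kr\}$. So the map is a Lie algebra homomorphism on the functions of degree at most one in the $G_j$. This gives the relations.

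The relations, together with $\hat F=\hat s_1^2-2\hat s_2$ and $\hat K_2=\hat K_1\hat s_1$, let us reorder any monomial, by induction on its degree in the $\hat K_k$. Up to sign, the principal symbols of the generators are the classical functions for $g=0$. These are algebraically independent by Theorem \ref{Lax}(i), so the ordered monomials are linearly independent.
\end{dem}
\end{ex}

\begin{ex}[The Rational Ruijsenaars-Schneider System]\rm
Let $\sQ=\operatorname{diag}(q_j)$ and
\[
\sL_{jk}=\frac{i\chi\,u_k}{q_j-q_k+i\chi},\qquad
u_k=e^{p_k}\prod_{j\neq k}\Big(1+\frac{\chi^2}{(q_k-q_j)^2}\Big)^{1/2},
\]
with $H=\tr\sL=\sum_ku_k$. The traces form a hierarchy of type $(0,x)$, and the independence assumption holds \cite{AF,Dr}. So we may take $\epsilon=1$.

The $2N-1$ independent integrals $s_1,\dots,s_N,K_2,\dots,K_N$ close quadratically over $\R[H]$. No smaller number can give maximal superintegrability. For $N\geq3$, no generating set of their algebra has lower degree.

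The algebra of degree $3N$ in \cite{Dr} is built from $G_1,\dots,G_N$, and it agrees with $\mathcal W$ once $\det\sL$ is inverted. It is itself quadratic for suitable generators. To see this, apply Corollary \ref{Fin}(i) to the hierarchy $f\mapsto G(xf)$, which has type $(0,x^2)$.

The case $\epsilon=1$ also contains the first example of \cite{Ca}. There $H=\sum y_k$ and $\{\varphi_j,y_k\}=\delta_{jk}$. On a covering where the angles are single-valued, take $\sL=\operatorname{diag}(y_k)$ and $\sQ=\operatorname{diag}(y_k\varphi_k)$.
\end{ex}

\begin{ex}[The Goldfish System]\rm
Let $y_j=g_j(q_j)e^{\alpha p_j}$, where $\alpha\neq0$ and the $g_j$ have no zeros, and let
\[
H=\sum_{j=1}^n\frac{y_j}{\prod_{k\neq j}(q_j-q_k)} .
\]
Put $\gamma(z)=\prod_j(z-q_j)=z^n+\sum_{k=1}^nc_kz^{n-k}$. Let $\phi(z)=\sum_{k=1}^nf_kz^{n-k}$ be the polynomial with $\phi(q_j)=y_j$. Then $H=f_1$, and the $c_k,f_k$ are local coordinates.

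The $c_k$ commute. So do the $f_k$, since the $df_k$ are combinations of the forms $dy_j-\phi'(q_j)dq_j$, each of which involves a single canonical pair. Lagrange's formula gives
\[
\{\gamma(z),\phi(w)\}=-\alpha\sum_j\frac{\gamma(z)\gamma(w)\,y_j}{\gamma'(q_j)(z-q_j)(w-q_j)}=\alpha B[\phi,\gamma].
\]
This is the Atiyah-Hitchin bracket \cite{AH}; for the goldfish see also \cite{Le}. It is quadratic, so Theorem \ref{Cas} does not apply to these functions.

Taking leading coefficients we find $X\gamma=-\alpha\phi$ and $\{c_1,\phi\}=-\alpha\phi$. Thus $c_1$ is a clock for $V_0=\spn(1,f_k)$ and $V_1=V_0+\spn(c_k)$. For $\psi=f_1\gamma-c_1\phi=f_1\bar\gamma$, formula \eqref{dirac} gives
\[
\{\psi(z),\psi(w)\}=0,\qquad\{\psi(z),\phi(w)\}=\alpha\big(B[\phi,\psi]+\phi(z)\phi(w)\big).
\]
So the $2n-1$ independent integrals $f_1,\dots,f_n$ and $f_1c_k-c_1f_k$, $k\geq2$, close quadratically with constant coefficients.
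\end{ex}

\end{document}
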